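\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newlist{paras}{enumerate}{1}
\setlist[paras]{leftmargin=*,label={\bfseries\arabic*}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\OO{\mathbb{O}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\tM{\widetilde M}\def\cL{\mathcal{L}}\def\cB{\mathcal{B}}
\def\eps{\varepsilon}\def\kap{\varkappa}
\def\He{\operatorname{Hess}_{\OO}}
\def\tr{\operatorname{tr}}\def\adj{\operatorname{adj}}
\def\dist{\operatorname{dist}}\def\Var{\operatorname{Var}}
\def\pf{\noindent{\bf Proof. }}
\def\qed{ Q.E.D.\medskip}
\def\step#1{\smallskip\noindent\underline{#1}}

\title{Octonionic K\"ahler manifolds and the octonionic Calabi problem.}
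\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alesker and Gordon conjectured that the octonionic Monge-Amp\`ere equation is solvable on every compact $GL_2(\OO)$-affine manifold with an octonionic K\"ahler metric, and proved this for $Spin(9)$-affine manifolds. We prove the conjecture for all manifolds other than the finite quotients of an explicit family of Hopf manifolds. In particular it holds whenever the fundamental group is not virtually cyclic. The main step is a uniformization theorem: the universal cover of a compact octonionic K\"ahler manifold is $\OO^2$, or $\OO^2\setminus\{0\}$, or the complement of a closed family of octonionic lines through the origin.
\end{abstract}

\tableofcontents

\section{Introduction.}
\begin{paras}
\item Yau's solution of the Calabi problem \cite{Yau} has counterparts on Hessian manifolds, due to Cheng and Yau \cite{CY}, and on Hermitian manifolds, due in general to Tosatti and Weinkove \cite{TW}. The quaternionic problem was posed by Alesker and Verbitsky \cite{AV}. It was solved on flat hyperK\"ahler manifolds by Alesker \cite{A13}, on all hyperK\"ahler manifolds by Dinew and Sroka \cite{DS}, and on locally conformally hyperK\"ahler manifolds by Gentili and Vezzoni \cite{GV}. For continuous solutions on locally flat HKT manifolds with trivial canonical bundle see \cite{GTV}.

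\item The octonionic Hessian $\He$ and its determinant are due to Alesker \cite{A08}. In domains of $\OO^2$, the pluripotential theory was developed by Wang \cite{W}, and the Dirichlet problem was solved by Ma, Wu and Zhu \cite{MWZ}.

Compact manifolds were considered by Alesker and Gordon \cite{AG}. A manifold is \emph{$GL_2(\OO)$-affine} if it has charts in $\OO^2$ whose transition maps are affine with linear part in $GL_2(\OO)=\RR^*\cdot Spin(9,1)$. A metric is \emph{octonionic Hermitian} if it is given in the charts by octonionic Hermitian $2\times2$ matrices. It is \emph{octonionic K\"ahler} if it is locally an octonionic Hessian. Conjecture 12.1 of \cite{AG} asserts that for an octonionic K\"ahler metric $G_0$ on a compact manifold and any smooth $f$, the equation
\begin{equation}\label{MA}
\det(G_0+\He\phi)=Ae^f\det G_0
\end{equation}
has a smooth solution $\phi$ for some constant $A>0$. The main theorem of \cite{AG} confirms this when the linear holonomy lies in $Spin(9)$. By Bieberbach's theorem those manifolds are finite quotients of tori.

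\item Let us state our results. If the eigenvalues of $\gamma\in GL_2(\OO)$ lie in the open unit disc, their moduli are $\lambda$ and $\lambda^w$ for some $\lambda<1$ and $w\ge1$. We call $(\OO^2\setminus\{0\})/\langle\gamma\rangle$ a \emph{Hopf manifold of weight $w$}.

\begin{theorem}\label{T:main}
Let $M$ be a compact connected $GL_2(\OO)$-affine manifold which admits an octonionic K\"ahler metric. Assume that no finite cover of $M$ is affinely isomorphic to a Hopf manifold of weight $w\ge3$. Then for every smooth octonionic Hermitian metric $G_0$ and every $f\in C^\infty(M,\RR)$, equation \eqref{MA} has a solution $(\phi,A)$ with $\phi\in C^\infty(M,\RR)$. The constant $A$ is unique, and $\phi$ is unique up to an additive constant.
\end{theorem}

Thus the conjecture holds whenever $\pi_1(M)$ is not virtually cyclic. No parallel metric or parallel volume is assumed, and $G_0$ itself need not be K\"ahler. Our second order estimate does not reach Hopf manifolds of weight $w\geq 3$, and we make no assertion about the equation on them. The proof rests on the following theorem, which has no exceptions.

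\begin{theorem}\label{T:str}
Let $M$ be a compact connected $GL_2(\OO)$-affine manifold which admits an octonionic K\"ahler metric. Then its developing map is injective, so that $M=\Omega/\Gamma$ with $\Omega\subset\OO^2$. In suitable coordinates one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\Omega=\OO^2$, and all eigenvalues of the linear holonomy have modulus $1$.
\item $\Omega=\{(x,y):y\ne0\}$, and a finite index subgroup of $\Gamma$ preserves the metric $|dx|^2+|y|^{-2}|dy|^2$.
\item $\Omega=\OO^2\setminus\bigcup_{L\in Z}L$, where $Z\subset\OO\PP^1$ is a closed nowhere dense set with at least two points, and $\Gamma$ is linear.
\item $\Omega=\OO^2\setminus\{0\}$, and $M$ is finitely covered by a Hopf manifold.
\end{enumerate}
\end{theorem}

\item Class (c) is large, as the following variant of Nayatani's construction \cite{Na} shows.

\begin{example}
Let $\Gamma_0\subset Spin(9,1)$ be torsion free, non-elementary and convex cocompact, with limit set $Z\subset\OO\PP^1$ of dimension $d<3$ and Patterson-Sullivan measure $\mu$. With $\Omega$ as in (c), the quotient $M=\Omega/(\Gamma_0\times2^{\ZZ})$ is an $S^7\times S^1$-bundle over the compact manifold $(\OO\PP^1\setminus Z)/\Gamma_0$. Put
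$$F(z)=\int_Z\dist(z,L)^{-2d}\,d\mu(L).$$
The conformal factor of $\gamma\in\Gamma_0$ at $L\in\OO\PP^1$ is the square of its ratio on $\OO^2/L$, so $F$ is $\Gamma_0$-invariant. Since $|x|^{-2d}$ is strictly superharmonic on $\RR^8\setminus\{0\}$, we have $\He F<0$. Hence $-\He\log F$ is an octonionic K\"ahler metric on $M$. One may take for $\Gamma_0$ a Zariski dense Schottky group with small limit set, or the fundamental group of any closed orientable hyperbolic $3$-manifold.
\end{example}

\item The injectivity in Theorem \ref{T:str} is analogous to the Schoen-Yau theorem \cite{SY} on conformally flat manifolds of positive scalar curvature. The role of the scalar curvature is played by a plurisuperharmonic density $\Psi$, which we obtain by a Hahn-Banach argument in the spirit of \cite{La}. We show that $\Psi$ has infinite integral along every incomplete segment, and deduce injectivity from this. The key step is an extremal problem for paths (Section \ref{S:par}).

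From affine geometry we borrow Fried's half-space argument \cite{Fr}, Carri\`ere's use of degenerating ellipsoids \cite{Ca}, and a theorem of Goldman and Hirsch \cite{GH}. For related results on rank one holonomy, which assume injectivity and a parallel volume, see \cite{DGH}. The zero order estimate follows B\l ocki's method \cite{Bl}, as used in \cite{AS,Sz}. The test function in the second order estimate is of the type used in \cite{GV}, but it is defined only on the universal cover.
\end{paras}

\section{Preliminaries.}
\begin{paras}
\item We write points of $\OO^2$ as $z=(x,y)$. A \emph{line} is one of the subspaces $\{y=cx\}$ with $c\in\OO$, or $\{x=0\}$. An \emph{affine line} is a translate of a line. We use the following standard facts, see \cite[Sections 3--8]{AG} and \cite{Ba}.

The group $GL_2(\OO)$ acts doubly transitively on the set $\OO\PP^1$ of lines. It contains the positive diagonal matrices and the shears $(x,y)\mapsto(x,y+kx)$ and $(x,y)\mapsto(x+ky,y)$. An element $g$ is conformal on every line $L$ and on every quotient $\OO^2/L$. The projection $L'\to\OO^2/L$ is conformal for $L'\ne L$. The element $g$ has two singular values, attained on two orthogonal lines; we denote their product by $\kap(g)$. Thus $\kap^8$ is the real determinant. The group acts by isometries on the hyperbolic space $H^9$ bounded by $\OO\PP^1$. The eigenvalues of $g$ have two different moduli if $g$ is loxodromic, and a single modulus otherwise.

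\item We identify a Hermitian matrix $H$ with the real $16\times16$ matrix $(H_{mn})$ of the form $\operatorname{Re}(v^*Hv)$, but $\det$, $\tr$ and $\adj$ keep their $2\times2$ meaning. For $v$ in a line $L$ one has $(\He u)(v,v)=|v|^2\Delta_Lu$, where $\Delta_L$ is the Laplacian along $L$. In particular $\He|z|^{-6}\le0$ and $\He|y|^{-6}=0$ away from the poles. For $H>0$ put
$$\cL_Hu=\tr(H^{-1}\He u)=H^{mn}u_{mn}.$$
By \cite[Section 18]{AG}, if $T$ is locally an octonionic Hessian then
\begin{equation}\label{div}
2\det(T,\He u)=(\adj T)^{mn}u_{mn},\qquad \partial_m(\adj T)^{mn}=0.
\end{equation}

\item Throughout the paper $M$ is as in Theorem \ref{T:str}, $\tM$ is its universal cover, $\Gamma$ is the deck group, and $D\colon\tM\to\OO^2$ is a developing map. \emph{Changing coordinates} means composing $D$ with an element of $GL_2(\OO)\ltimes\OO^2$. A \emph{leaf} is a connected component of the preimage of an affine line.

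A function $u$ on $\tM$ has \emph{character} $\chi$ if $u\circ\gamma=\chi(\gamma)u$ for $\gamma\in\Gamma$, and similarly for tensors. Two positive continuous functions with the same character are comparable. We denote comparability by $\asymp$.

\begin{lemma}\label{L:parts}
Let $T$ be locally an octonionic Hessian on $\tM$. Suppose that $T$ and $du$ have characters with product $\kap^{-6}$. Then $\int_M\det(T,\He u)\,dz=0$.
\end{lemma}
\pf Lebesgue measure $dz$ has character $\kap^8$, and $(\det T)\circ\gamma=\kap(\gamma)^{-2}\det(\gamma^*T)$. Hence the vector density $(\adj T)^{mn}u_n\,dz$ descends to $M$. By \eqref{div} its divergence is twice the integrand.\qed

\item Fix an octonionic Hermitian metric $G$ on $M$ and lift it to a complete metric on $\tM$. Denote its eigenvalues by $r_1^{-2}\le r_2^{-2}$. The function $s=r_1r_2=(\det G)^{-1/2}$ has character $\kap$.

By compactness $|\nabla G|_G\le C$, where $\nabla$ is the flat connection. Also there is $\eps_0>0$ such that for every $p\in\tM$ the ellipsoid $\{D(p)+v:|v|_{G(p)}<\eps_0\}$ lifts to a neighborhood of $p$ on which $\frac12G(p)\le G\le2G(p)$. We call this neighborhood the \emph{cell} of $p$. The constants $C$ and $\eps_0$ do not depend on the coordinates.
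\end{paras}

\section{A plurisuperharmonic density.}
In what follows a superharmonic function is allowed to be identically $+\infty$.

\begin{proposition}\label{P:Psi}
There is a lower semicontinuous, locally integrable function $\Psi\colon\tM\to(0,\infty]$ with character $\kap^{-3}$, which is superharmonic on $\tM$ and on every leaf, and satisfies $\Psi\ge s^{-3}$.
\end{proposition}
\pf Functions with character $\kap^{-3}$ are the sections of a flat line bundle on $M$, namely the $3/8$-densities. For an octonionic Hermitian metric $H$ on $M$ let $\lambda(H)$ be the principal eigenvalue of $\cL_H$ on this bundle. It is the unique number such that $\cL_Hu=\lambda(H)u$ for some positive section $u$, and it depends continuously on $H$. We claim that always $\lambda(H)\le0$.

If $H$ is K\"ahler, Lemma \ref{L:parts} applied to $H$ and $u^2$ gives
$$\int_M\big(\lambda(H)u^2+|du|_H^2\big)\det H\,dz=0,$$
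so $\lambda(H)\le0$. Suppose $\lambda(H_1)>0$ for some $H_1$. By continuity there are $H$ and $u>0$ with $\cL_Hu=0$. Being $H$-traceless, $\He u$ has negative determinant wherever it is non-zero. But $\int_M\det\He u\,dz=0$ by Lemma \ref{L:parts}. Hence $\He u=0$ and $\lambda(H_1)=0$, a contradiction.

Consider the functions $\partial_m\partial_n(\nu H^{mn})$, where $H$ is arbitrary and $\nu>0$ is smooth with character $\kap^{-5}$. They form a convex cone of functions with character $\kap^{-5}$. None of them is everywhere positive, since the pairing with the principal eigenfunction $u$ of $\cL_H$ equals $\lambda(H)\int_M\nu u\,dz\le0$. By the Hahn-Banach theorem there is a non-zero distribution $\Psi\ge0$ with character $\kap^{-3}$ which is non-positive on this cone. This means that $\He\Psi\le0$.

In particular $\Psi$ is represented by a positive superharmonic function. Its radial mollifications have non-positive octonionic Hessian and increase to it. So it is superharmonic on leaves, and on $\tM$ in any coordinates. The transformation law under $\Gamma$ therefore holds pointwise. The function $s^3\Psi$ is positive and lower semicontinuous on $M$, and we rescale $\Psi$ to make it at least $1$.\qed

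When the coordinates are changed by $g$ we multiply $\Psi$ by $\kap(g)^{-3}$. Then $\Psi\ge s^{-3}$ in all coordinates.

We will often use the following remark. Let $X$ be $\tM$, or a leaf on which $\Psi\not\equiv\infty$. Then $\Psi$ is integrable on almost every segment in $X$. By the mean value inequality it is also integrable on almost every segment issuing from a given point where $\Psi<\infty$. So any two such points are joined in $X$ by a polygon on which $\Psi$ is integrable.

\section{Exits.}
\begin{paras}
\item Write the metric as
$$G=r^{-2}|dy-c\,dx|^2+n^2|dx|^2,\qquad r,n>0,\quad c\in\OO.$$
Then $s=r/n$. If a point with data $r',n',c'$ lies in the cell of a point with data $r,n,c$, then
\begin{equation}\label{cell}
r'\asymp r,\qquad n'\asymp n,\qquad|c'-c|\le Crn.
\end{equation}
Call a path $\sigma(\theta)$ in $\tM$ \emph{vertical} if $x$ is constant on it. Its $G$-speed is $|\dot y|/r$. Since $|\dot G|_G\asymp|\dot r|/r+|\dot n|/n+|\dot c|/(rn)$, along a vertical path we have
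\begin{equation}\label{ode}
|\dot r|\le C|\dot y|,\qquad|\dot n|\le C\frac nr|\dot y|,\qquad|\dot c|\le Cn|\dot y|,\qquad\frac nr\le\Psi^{1/3}.
\end{equation}
For a locally absolutely continuous path on a bounded interval put
$$E(\sigma)=\int|(D\sigma)'|^2\,d\theta,\qquad I(\sigma)=\int\Psi(\sigma(\theta))\,d\theta.$$
If $\sigma$ is vertical, H\"older's inequality gives on any subinterval of length $t$
\begin{equation}\label{var}
\begin{gathered}
\Var r\le Ct^{1/2}E^{1/2},\qquad \Var n+\int\frac nr|\dot y|\le Ct^{1/6}E^{1/2}I^{1/3},\\
\Var c\le C(\sup r)\,t^{1/6}E^{1/2}I^{1/3}.
\end{gathered}
\end{equation}
Here $\Var$ is the total variation, and the supremum is over the subinterval. All these constants are independent of the coordinates.

\begin{definition}
An \emph{exit} is a path $\sigma\colon(0,1]\to\tM$ which lies in a leaf, has finite $E$ and $I$, and has no limit in $\tM$ as $\theta\to0$. We allow affine reparametrizations.
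\end{definition}

Every exit is vertical in suitable coordinates. Our aim is to show that exits do not exist.

\begin{lemma}\label{L:exit}
Along a vertical exit $r\to0$, $n\to0$, and $c$ has a limit $c_0$. The line $L=\{y=c_0x\}$, called the \emph{direction} of the exit, is the kernel of $\lim G/\tr G$; so it is defined invariantly. Moreover $G|_L\to0$ along some sequence $\theta_j\to0$.
\end{lemma}
\pf The three limits exist by \eqref{var}. Since $G$ is complete, $\int|\dot y|/r=\infty$. The integrals $\int|\dot y|$ and $\int n|\dot y|/r$ are finite, so $r\to0$ and $n\to0$. Therefore $r^2G\to|dy-c_0dx|^2$.

Choose $\theta_j\to0$ with $r(\theta_j)=\max_{(0,\theta_j]}r$. Then $|c(\theta_j)-c_0|=o(r(\theta_j))$ by \eqref{var}. The square of the $G$-length of $(1,c_0)$ is $r^{-2}|c-c_0|^2+n^2$, and it tends to $0$ along $\theta_j$.\qed

\item We will deform paths as follows. Let $\cB\subset\OO$ be an open ball centered at $0$, or $\OO$ itself. Let $z_h(\theta)\in\OO^2$ be continuous in $(h,\theta)\in\cB\times[a,b]$. Assume that for each $\theta$ the map $h\mapsto z_h(\theta)$ is constant or is a similarity into an affine line. Suppose that a continuous lift of $h\mapsto z_h(a)$ is given, and let $\sigma_h$ be the maximal lift of $z_h$ starting there. Assume that $\sigma_0$ is defined on all of $[a,b]$. The set of $h$ with this property is open; let $O$ be its component containing $0$.

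\begin{lemma}\label{L:sweep}
(i) The function $I(\sigma_h)$ is superharmonic on $O$.

(ii) If $h\in\cB\cap\partial O$, then $\sigma_h$ is defined on some $[a,b')$, has no limit at $b'$, and $I(\sigma_h)\le\liminf_{O\ni h'\to h}I(\sigma_{h'})$.

(iii) Let $u$ be superharmonic on $O$, with $\liminf u\ge t$ at every point of $\cB\cap\partial O$, where $t\le\infty$. Then $\min(u,t)$, extended by $t$, is superharmonic on $\cB$. If $t=\infty$ and $u(0)<\infty$, then almost every $h\in\cB$ lies in $O$ and has $u(h)<\infty$.
\end{lemma}
\pf The point $\sigma_h(\theta)$ is defined on an open set of pairs $(h,\theta)$ and is continuous there. Each function $h\mapsto\Psi(\sigma_h(\theta))$ is superharmonic. So (i) and (ii) follow from Fubini's theorem and Fatou's lemma. Part (iii) is the usual gluing of superharmonic functions.\qed
\end{paras}

\section{An extremal problem for paths.}\label{S:par}
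\begin{proposition}\label{P:par}
Two exits lying in the same leaf have the same direction.
\end{proposition}
\pf \step{Step 1. The best constant.} Consider a vertical path with finite $E,I$ on an interval of length $l\le1$. Let $\omega$ be the distance between the two end values of $c$, and put
$$W=l^{2/3}E\,I^{1/3}.$$
Both $\omega$ and $W$ are invariant under affine reparametrization. Both are multiplied by $b/a$ under the change of coordinates $(x,y)\mapsto(ax,by)$, $a,b>0$.

Call a sequence of such paths, each in its own coordinates, \emph{admissible} if $E,I$ are bounded and both end values of $r$ tend to $0$. By \eqref{var}, $\omega\le CW+o(1)$ along it. Let $K\ge0$ be the least constant such that
\begin{equation}\label{K}
\omega\le KW+o(1)\quad\text{along every admissible sequence.}
\end{equation}
Two exits in one leaf can be truncated and joined into a single path with finite $E,I$, and this gives a constant admissible sequence. So it suffices to prove that $K=0$.

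Assume $K>0$. For $0<K'<K$ there is an admissible sequence on which $\omega-K'W$ has a positive lower bound. Then $W$, and hence $l,E,I$, have positive lower bounds too, and we can normalize $l=E=I=1$. A diagonal choice gives an admissible sequence on $(0,1)$ with $E=I=1$ and $\omega\to K$.

If a path on $(0,1)$ is cut at $\theta$, the data of the two pieces satisfy
\begin{equation}\label{cut}
W'+W''\le\max(\theta,1-\theta)^{2/3}\,W,\qquad W'+W''\le\max(E',E'')\,I^{1/3}.
\end{equation}
The first inequality is immediate, and the second follows from H\"older's inequality.

\step{Step 2. Compactness.} Call a vertical path on $(0,1)$ \emph{extremal} if both its ends are exits, $W=1$ and $\omega=K$. Let $\sigma_j$ be any admissible sequence on $(0,1)$ with $W\to1$ and $\omega\to K$. We claim that $r\asymp1$ and $n\asymp1$ on each compact subinterval, uniformly in $j$.

The upper bound on $r$ follows from \eqref{var}. If $r$ tended to $0$ at points of a compact subinterval, we could cut there and apply \eqref{K} to both pieces, contradicting the first inequality in \eqref{cut}. By \eqref{ode}, the values of $n$ on a compact subinterval are therefore mutually comparable and bounded above. If they tended to $0$ along a subsequence, so would $\Var c$ on every compact subinterval. By \eqref{var} we would get $\omega\to0$. The claim follows.

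Suppose in addition that the coordinates converge and that $\sigma_j(\theta_*)$ converges in $\tM$ for some $\theta_*\in(0,1)$. Then a subsequence converges locally uniformly to a path $\sigma$, and $y,r,c$ converge uniformly by \eqref{var}. So $r$ vanishes at the ends of $\sigma$ and $\omega(\sigma)=K$. The functionals $E,I$ are lower semicontinuous, while $W(\sigma)\ge1$ by \eqref{K}. Hence \emph{$\sigma$ is extremal}.

The additional assumption can always be arranged. Use translations and shears to make $D=0$ and $c=0$ at $\sigma_j(1/2)$, and deck transformations to move these points into a compact set. By the claim the coordinates then range over a compact set. Thus extremals exist.

An extremal with $E=\rho^2$ is normalized by a homothety to $E=I=1$. So by \eqref{var} and the claim it satisfies
\begin{equation}\label{ext}
r(\theta)\le C\rho\,\theta^{1/2},\qquad n(\theta)\le C\rho^{-1}\theta^{1/6},\qquad|c(\theta)-c(0)|\le C,
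\end{equation}
and, with constants depending on $\theta_*\in(0,1)$,
\begin{equation}\label{mid}
r(\theta_*)\asymp\rho,\qquad n(\theta_*)\asymp\rho^{-1}.
\end{equation}

\step{Step 3. Copies of an extremal.} Fix an extremal $\sigma$. Its \emph{end lines} are the affine lines through the ends of $D\sigma$ with slopes $c(0)\ne c(1)$. Take their common point as the origin, and write $D\sigma=(x_0,y(\theta))$.

A \emph{copy} of $\sigma$ is an extremal with the same end lines whose development is $S\circ D\sigma$, where $S$ is of the following kind. If $x_0\ne0$, then $S(x_0,vx_0)=(x,vx)$ for all $v\in\OO$, with a fixed $x\ne0$. If $x_0=0$, then $S$ is a linear similarity of the line $\{x=0\}$.

Fix $\theta_*$ with $D\sigma(\theta_*)\ne0$, and let $L_*$ be the line through this point. Let $Y$ be the component of $D^{-1}(L_*\setminus\{0\})$ containing $\sigma(\theta_*)$. Let $Y_0\subset Y$ consist of the points of the form $\sigma'(\theta_*)$ with $\sigma'$ a copy. By Step 2, $Y_0$ is closed. We will show that it has Lebesgue density $1$ at \emph{each} of its points. This implies $Y_0=Y$, since otherwise some ball in $Y\setminus Y_0$ would touch $Y_0$.

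A copy of a copy is a copy, so it suffices to consider the point $\sigma(\theta_*)$. We may assume $E=I=1$. Fix a small $\eps>0$ and let $\cB=\{|h|<\eps\}$. For small $m>0$ choose $a<\theta_*<b$ such that each of the arcs $(0,a]$ and $[b,1)$ has energy $m$. Then $a\to0$ and $b\to1$ as $m\to0$. Write
$$(c(b)-c(a))^{-1}(y(b)-y(a))=\xi e,\qquad\xi\ge0,\quad|e|=1.$$
Here $\xi$ stays bounded as $m\to0$. Define $z_h=(x_0+\xi h,\,y_h)$ by
$$y_h(\theta)=\begin{cases}
y(\theta)+\xi\,c(\theta)h,&\theta\notin[a,b],\\
y(\theta)+\big(\xi\,c(a)+(y(\theta)-y(a))\bar e\big)h,&\theta\in[a,b].
\end{cases}$$
The two formulas agree at $a$ and $b$ by alternativity.

On the two end arcs the displacement has $G$-length $n\xi|h|$, which is small. So these arcs lift within cells for all $h\in\cB$. By \eqref{cell}, $r$ still vanishes at the ends, and the end lines are unchanged. By \eqref{ode} each end arc has energy $m(1+O(\eps))\geq m/2$. On $[a,b]$ we have $\dot y_h=(\dot y\bar e)(e+h)$. The total energy is therefore
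$$E_h=|e+h|^2+O(\eps m).$$
Apply Lemma \ref{L:sweep} on $[a,b]$. For $h\in O$ we obtain a lift $\sigma_h$ of the whole path. The function $I(\sigma_h)$ is superharmonic, since the points of the end arcs also move along affine lines. As $\omega(\sigma_h)=K$, inequality \eqref{K} gives $I(\sigma_h)\ge E_h^{-3}$. The function $|e+h|^{-6}$ is harmonic on $\cB\subset\RR^8$. Hence, for a constant $C_1$ independent of $\eps$ and $m$,
$$u(h)=I(\sigma_h)-|e+h|^{-6}+C_1\eps m$$
is superharmonic on $O$, with $u\ge I(\sigma_h)-E_h^{-3}\ge0$ and $u(0)=C_1\eps m$.

Let $h_j\in O$ tend to a point of $\cB\cap\partial O$ with $u(h_j)$ bounded. By Lemmas \ref{L:sweep}(ii) and \ref{L:exit}, the minimum of $r$ on $\sigma_{h_j}([a,b])$ tends to $0$. Cut at the minimum point. Both pieces have energy at least $m/2$, so \eqref{K} and the second inequality in \eqref{cut} give
$$I(\sigma_{h_j})\ge(E_{h_j}-m/2)^{-3}-o(1)\ge E_{h_j}^{-3}+m-o(1).$$
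By Lemma \ref{L:sweep}(iii), $\min(u,m)$ extends superharmonically to $\cB$. The mean value inequality now shows that the set $O_m=\{h\in O:u(h)<m\}$ has relative measure at least $1-C_1\eps$ in $\cB$. On this set $1\le W(\sigma_h)^3\le1+2m$.

Let $m\to0$ along a sequence on which $e$ converges. Then $\xi e\to x_0$, and $z_h$ tends to the path
$$\big(|x_0|(e+h),\ (y(\theta)\bar e)(e+h)\big),$$
which has the form required of a copy. The points $\sigma_h(\theta_*)$ stay in the cell of $\sigma(\theta_*)$, because $O$ is connected and $\eps$ is small. So by Step 2, each $h$ lying in infinitely many of the sets $O_m$ gives a copy. Such $h$ have relative measure at least $1-C_1\eps$. The density is thus $1$, and $Y_0=Y$.

\step{Step 4. A contradiction.} By \eqref{ext} and \eqref{mid}, $G\asymp|z|^{-2}|dz|^2$ at the points of $Y$. Since $G$ is complete, $D\colon Y\to L_*\setminus\{0\}$ is a covering, hence a bijection, and $Y$ is a whole leaf. If $x_0=0$, this is the leaf of $\sigma$. Then $n\asymp|y|^{-1}$ along $\sigma$, contradicting Lemma \ref{L:exit}.

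Let $x_0\ne0$ and write $y(\theta)=v(\theta)x_0$. The copies form a lift $F(\theta,x)$ of the map $(\theta,x)\mapsto(x,v(\theta)x)$ on $(0,1)\times(\OO\setminus\{0\})$. It is continuous in $\theta$, and continuous in $x$ for $\theta=\theta_*$. By uniqueness of path lifting it is continuous. By \eqref{ext}, at $F(\theta,x)$ we have $r\le C\theta^{1/2}|x|$ and $n\le C\theta^{1/6}/|x|$.

Take a small $\theta_0$ and put $p=F(\theta_0,1)$. The cell of $p$ contains a disc $\Delta$ centered at $p$ and lying over
$$\{y=c(p)x+g,\ |x-1|<\eps_0/n(p)\},\qquad g=v(\theta_0)-c(p).$$
Let $\Sigma$ be the set of $(\theta,x)$ with $\theta\le\theta_0$ and $F(\theta,x)\in\Delta$. It contains $(\theta_0,1)$. By \eqref{cell}, on $\Sigma$ we have
$$r(p)\le C\theta^{1/2}|x|,\qquad|x|\le C\theta_0^{1/6}/n(p).$$
So $\theta$ and $|x|$ are bounded away from $0$. Also, for small $\theta_0$, the set $F(\Sigma)$ lies in the concentric disc of half the radius. Thus $\Sigma$ is compact.

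On the other hand, $\Sigma$ is open in the set of solutions of $(v(\theta)-c(p))x=g$ with $\theta\le\theta_0$ and $x\ne0$. If $g=0$, it therefore contains $\{\theta_0\}\times(\OO\setminus\{0\})$. If $g\ne0$, the solutions form a graph over the open set $\{v(\theta)\ne c(p)\}$, so $\theta$ has no minimum on $\Sigma$. Both conclusions contradict compactness.\qed

\section{Manifolds with an invariant direction.}
Suppose that the linear holonomy preserves the line $L=\{y=0\}$. We then denote by $\beta(\gamma)$ and $\alpha(\gamma)$ the ratios of $\gamma$ on $L$ and on $\OO^2/L$. Thus $\kap=\alpha\beta$. In this section we prove the following.

\begin{proposition}\label{P:prod}
Suppose that $L$ is invariant and $\tM=L\times B$, with $D(x,b)=(x,y(b))$. If the local diffeomorphism $y\colon B\to\OO$ is not bijective, then case (b) of Theorem \ref{T:str} holds.
\end{proposition}

The next lemma and its proof are essentially Fried's \cite{Fr}. We include the argument because our group need not be discrete.

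\begin{lemma}\label{L:Fried}
Let $B$ be a connected manifold, and let $y\colon B\to\RR^N$ be a local diffeomorphism which is not bijective. Suppose that $y$ is equivariant for a group acting cocompactly on $B$ and by similarities on $\RR^N$. Then $y$ is a covering onto a component of $\RR^N\setminus V$, where $V$ is a non-empty invariant affine subspace.
\end{lemma}
\pf Call an open set $P\subset B$ a ball, or a half-space, if $y$ maps it bijectively onto one. If two such sets meet, their inverse branches agree on the intersection of the images. Let $J(P)$ be the set of points of $\partial y(P)$ at which the inverse branch has no limit. Every $p\in B$ is the center of a maximal ball $P$. Its radius $d(p)$ is finite and continuous in $p$, and $J(P)\ne\emptyset$.

Let $P$ be a ball or a half-space and let $\zeta\in J(P)$. Let $p_t\in P$ be at a small distance $t$ from $\zeta$ on the inner normal, so that $d(p_t)=t$. Choose $t_j\to0$ and group elements $\gamma_j$ such that the points $\gamma_jp_{t_j}$ and the orthogonal parts of $\gamma_j$ converge. Put $g_i=\gamma_i^{-1}\gamma_j$ with $j\gg i$. It moves $p_{t_j}$ to within $o(t_i)$ of $p_{t_i}$, and its ratio is asymptotic to $t_i/t_j$. Hence the ratios of $g_i$ tend to $\infty$, the orthogonal parts tend to the identity, $g_i\zeta\to\zeta$, and $g_iP$ meets $P$. If $P$ is a ball, the balls $g_iP$ converge to a half-space $H\supset P$ with $\zeta\in J(H)$. So $B$ is covered by half-spaces with $J\ne\emptyset$.

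Let $H,H'$ be two of them, with a common point $q$, and let $\zeta\in J(H)$. Clearly $\zeta\notin y(H')$. Suppose $\zeta\notin\overline{y(H')}$, and take $g_i$ as above for $H$ and $\zeta$. Then $y(g_i^{-1}H)$ tends to $y(H)$. Also $y(g_i^{-1}H')$ tends to the translate of $y(H')$ with $\zeta$ on its boundary, which contains $\overline{y(H')}$. In the chain $H',H,g_i^{-1}H,g_i^{-1}H'$ consecutive sets meet, and for large $i$ all four images contain $y(q)$. So $g_i^{-1}H'$ meets $H'$, while its image contains a point of $J(H')$. This is impossible. Therefore $\zeta\in\partial y(H')$.

In fact $\zeta\in J(H')$. Otherwise the branch on $H'$ would extend to a ball around $\zeta$, and it would agree there with the branch on $H$. By connectedness, $J=J(H)$ is independent of $H$. The invariant affine subspace $V=\bigcap_H\partial y(H)$ contains $J$ and is disjoint from $y(B)$. Hence $d(p)=\dist(y(p),V)$ for all $p$, and the lemma follows.\qed

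\noindent{\bf Proof of Proposition \ref{P:prod}.} Take $V$ from Lemma \ref{L:Fried}, and put $\nu=\dim V$ and $\delta=\dist(y,V)$. The function $\delta$ has character $\alpha$, so $\alpha$ is non-trivial. Passing to a double cover, we assume that $\Gamma$ preserves the orientation of $\OO/V$. When $\nu=6$, it then acts on the angular coordinate of $B$ by translations. When $\nu\ne6$, the map $y$ is injective. Write the holonomy of $h\in\Gamma$ in real block form:
$$h(x,y)=(Px+Qy+e,\ Ry+e').$$

\step{Step 1.} We show that $\beta=\alpha^\mu$ for some $\mu\in\RR$. Otherwise the image of $(\log\alpha,\log\beta)$ contains a lattice of $\RR^2$. Take $\gamma$ with $\beta(\gamma)<\alpha(\gamma)<1$, and coordinates in which $\gamma$ is linear and block diagonal. Then $0\in V$. Conjugation by $\gamma$ multiplies the norms of $P,R,Q,e,e'$ by $1,1,\beta/\alpha,\beta,\alpha$ respectively. So for fixed $h$ and $p$, the points $\gamma^jh\gamma^{-j}p$ with $j\ge0$ have bounded $x,y$ and constant $\delta$. They also have constant angular coordinate if $\nu=6$. Thus they stay in a compact set.

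By properness these conjugates form a finite set, so $Q=e=e'=0$ for every $h$. Then $|y|/\delta$ is invariant, hence bounded, and $V=\{0\}$. Now elements with $\alpha\asymp1$ and $\beta\to0$ violate properness at the points with $x=0$.

\step{Step 2.} Put $t=-6(1+\mu)$. Let $u=\delta^t$ if $t\ne0$, and $u=\log\delta$ if $t=0$. Then $du$ has character $\kap^{-6}$, and $\He u$ is a non-zero constant times $(t+6-\nu)\delta^{t-2}|dy|^2$. Lemma \ref{L:parts}, with $T$ a K\"ahler metric, gives $t+6-\nu=0$. That is, $\mu=-\nu/6$.

\step{Step 3.} Let $N$ be the vector field which is $G$-orthogonal to $L$ and projects to $\delta\nabla\delta$ on $B$. It descends to $M$, and so do the maps
$$F_\eps(p)=p-(1-\eps)N(p),\qquad0<\eps\le1.$$
They are homotopic to the identity of $M$, hence surjective. The differential $1-(1-\eps)\nabla N$ preserves $L$. Its determinant on $L$ is bounded, because $\nabla N$ is a tensor on $M$. Its determinant on $\OO^2/L$ is $\eps^{8-\nu}$. Also $\delta\circ F_\eps=\eps\delta$. So with respect to the invariant volume $\delta^{-8(1+\mu)}dz$, the Jacobian of $F_\eps$ is at most $C\eps^{-\nu-8\mu}=C\eps^{\nu/3}$ in absolute value. Surjectivity forces $\nu=0$. Hence $B=\OO\setminus\{0\}$ after a translation, and $\beta\equiv1$.

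\step{Step 4.} Now $\Gamma$ is a discrete subgroup of an amenable Lie group. By the Tits alternative and the Lie-Kolchin theorem, it has a finite index subgroup $\Gamma_0$ whose commutators are unipotent, and so have $P=R=1$. Take $\gamma\in\Gamma_0$ with $\alpha(\gamma)>1$ and make its linear part block diagonal. The conjugates of a commutator by $\gamma^j$, $j\ge0$, are bounded and have $Q\to0$. By discreteness $Q=0$. So the linear parts of $\Gamma_0$ commute with that of $\gamma$, and are block diagonal. This is case (b).\qed

\section{Injectivity of the developing map.}
\begin{paras}
\item We first show that exits are the only obstruction.

\begin{lemma}\label{L:inj}
Let $X$ be $\tM$, or a leaf on which $\Psi\not\equiv\infty$. If $X$ contains no exit, then $D|_X$ is injective. If $\tM$ contains no exit, then $D(\tM)$ is dense.
\end{lemma}
\pf Suppose $D(p)=D(p')$ with $p\ne p'$ in $X$. Moving both points slightly, we may assume that $\Psi$ is finite at them. Let their image be the origin. Join them in $X$ by a generic polygon with $I<\infty$, developing to a polygon with vertices $0,z_1,\dots,z_k,0$.

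We choose linear similarities $S_i$ from $\OO$ onto the line through $z_i$, with $S_i(1)=z_i$. If $X$ is a leaf, we identify its line with $\OO$ and put $S_i(q)=z_iq$. If $X=\tM$, the affine line through $z_i$ and $z_{i+1}$ misses $0$ by genericity. We take any $S_1$, and let $S_{i+1}$ be $S_i$ followed by the projection parallel to that affine line. In coordinates making that affine line vertical, $S_i(q)=(x(q),c\,x(q))$ and $S_{i+1}(q)=(x(q),c'x(q))$. So in both cases a convex combination of $S_i$ and $S_{i+1}$ is zero or a similarity onto a line.

Thus Lemma \ref{L:sweep} applies, with $\cB=\OO$, to the polygons with vertices $0,S_1(1+h),\dots,S_k(1+h),0$, lifted from $p$. There are no exits, so $I\to\infty$ at $\partial O$, and $O$ has full measure. For $h\in O$ the lift ends at $p'$, by continuity. For $h$ near $-1$ it lies in the cell of $p$. Hence $p=p'$, a contradiction.

The same argument for the single edge $[0,z_1]$ shows that $D(\tM)$ is dense in almost every line through the origin.\qed

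\item The next lemma produces affine lines as limits of cells.

\begin{lemma}\label{L:lines}
(i) If $D$ is injective but not onto, and $\inf r_1>0$, then $D(\tM)$ misses an affine line.

(ii) Let $L=\{y=0\}$ be invariant. Suppose that $\tM$ is an open subset of $L\times B$ projecting onto $B$, with $D(x,b)=(x,y(b))$. Suppose also that $B$ carries a positive continuous function $\delta$ with character $\alpha$. Then either $\tM=L\times B$, or $\tM$ misses the set $\{x=ky+e\}$ for some $k,e\in\OO$.
\end{lemma}
\pf Let $X$ be $\OO^2$ in (i) and $L\times B$ in (ii). In (ii) the metric induced by $G$ on $\OO^2/L$ is comparable to $\delta^{-2}|dy|^2$, so $r_1\ge\delta/C$. In both cases $r_1$ is bounded below near each point of $X$.

Let $p_j\in\tM$ tend to a point of $X\setminus\tM$. Then $r_2(p_j)\to0$. We may assume that the eigenlines of $G(p_j)$ belonging to $r_1^{-2}$ converge to a line $L'$. Let $S\subset X$ be the set of limits of all sequences with $r_2\to0$ and with this limit eigenline. It is closed and disjoint from $\tM$. The cell of $p_j$ contains a disc of radius $\eps_0r_1(p_j)$ along the eigenline, and $G\asymp G(p_j)$ on that disc. So $S$ contains a disc parallel to $L'$ around each of its points. Hence $S$ contains a component of the preimage in $X$ of an affine line. In (ii) we have $L'\ne L$, because $\tM$ meets every fiber.\qed

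\item We now move exits from leaf to leaf. Fix a line $L$ and coordinates with $L=\{y=0\}$. For $p\in\tM$ and $k\in\OO$, consider the exits with direction $L$ and $\sigma(1)=p$ which lie in the leaf parallel to $\{x=ky\}$. Let $\delta(p,k)\le\infty$ be the infimum of $\int|\dot y|$ over them. This function is Lebesgue measurable, since its strict sublevel sets are analytic.

\begin{lemma}\label{L:move}
Let $p$ and $k$ be arbitrary.

(i) If the disc $\{D(p)+(h,0):|h|<R\}$ lifts through $p$, then $\delta(p+(h,0),k)\le\delta(p,k)$ for almost all $|h|<R$.

(ii) $\delta(p,k+h)\le\delta(p,k)$ for almost all $h\in\OO$.
\end{lemma}
\pf We may assume $k=0$ and $D(p)=0$. Let $\cB=\{|h|<R\}$, with $R$ arbitrary in (ii). Let $\sigma$ be an exit competing for $\delta(p,0)$. By Lemma \ref{L:exit} we can choose $a$ such that $a$ and $G|_L$ at $\sigma(a)$ are as small as we like, and $\Psi(\sigma(a))<\infty$. Let the path pause at $\sigma(a)$ for a unit time. Call $\sigma|_{(0,a]}$ together with the pause the \emph{tail}, and the rest the \emph{head}. Define a slope $v(\theta)$ to be $c(\theta)$ on $(0,a]$, to go linearly from $c(a)$ to $0$ during the pause, and to be $0$ on the head.

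Slide each point along the affine line of slope $v$ until it meets $\{x=h\}$ in case (i), or $\{x=hy\}$ in case (ii). On the tail $|v|$ and $|(1,v)|_G$ are uniformly small. So the tail lifts within cells for all $h\in\cB$, and it is an exit with direction $L$ whenever its integral $I$ is finite. The integral $\int|\dot y|$ changes by $o(1)$ as $a\to0$. Indeed $y$ is unchanged on the head, and $\Var y+\Var v\to0$ on the tail.

Apply Lemma \ref{L:sweep} to the head, obtaining a set $O$ and lifts $\sigma_h$ of the whole path. In case (i) the function $I(\sigma_h)$ is superharmonic on $O$. In case (ii) the point $(0,y)$ moves to $(x,y+vx)$, where $h^{-1}=yx^{-1}+v$; it stays fixed if $y=0$. So $h\mapsto x$ is a M\"obius map with conformal factor $|y||1-hv|^{-2}$. By the Kelvin transform, $I(\sigma_h)$ becomes superharmonic once we insert in the integrand the weight $|1-hv|^{-6}\asymp1$.

Suppose that $I$ stays bounded along a sequence tending to some $h\in\cB\cap\partial O$. Then the tail of $\sigma_h$ is an exit, and its head ends in a second exit in the same leaf. By Proposition \ref{P:par} the second exit has direction $L$. So $G|_L\to0$ at some points $\sigma_h(\theta_j)$ of the head. For $h'\in O$ the points $\sigma_{h'}(\theta_j)$ vary continuously over a disc of bounded radius parallel to $L$. As $O$ is connected, for large $j$ they all lie in the cell of $\sigma_h(\theta_j)$. Taking $h'=0$, we find that $G|_L\to0$ along a sequence in the compact head of $\sigma$. This is absurd.

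By Lemma \ref{L:sweep}(iii), $\sigma_h$ is defined and is an exit for almost all $h\in\cB$. It remains to let $a\to0$ and to let $\sigma$ run through a minimizing sequence.\qed

\item \begin{proposition}\label{P:noexit}
There are no exits. Consequently $D$ is injective and has dense image.
\end{proposition}
\pf Suppose that there is an exit with direction $L=\{y=0\}$. Put $\delta_*(p)=\inf_k\delta(p,k)$. By Lemma \ref{L:move}(ii) the infimum is attained for almost every $k$.

Work in a small product chart. By Lemma \ref{L:move}(i), on each disc $y=\mathrm{const}$ the function $\delta_*$ equals almost everywhere its infimum $d(y)$. Prolonging exits by segments, in leaves with small $k$, we get $d(y')\le d(y)+|y-y'|$ for every $y$ and almost every $y'$. So $d$ agrees almost everywhere with $\inf_y(d(y)+|y-\cdot|)$, which is $1$-Lipschitz or identically $\infty$. Since $\tM$ is connected, $\delta_*$ agrees almost everywhere with a finite function $\delta$ which is locally a $1$-Lipschitz function of $y$ alone. We have $\delta>0$, since we may take $|k|\le1$ and an exit must leave the cell of its starting point.

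Thus for almost every $p$, almost every leaf through $p$ contains an exit with direction $L$. The same holds for the direction of any other exit. By Proposition \ref{P:par}, all exits have direction $L$. Hence $L$ is invariant, $\delta$ has character $\alpha$, and the metric induced by $G$ on $\OO^2/L$ is comparable to $\delta^{-2}|dy|^2$.

By completeness, every segment of length less than $\delta(p)$ from $y(p)$ lifts from $p$ to a path $G$-orthogonal to $L$. As $\delta$ is constant on each leaf parallel to $L$, these lifts identify a neighborhood of the leaf with the product of the leaf and a ball of radius $\delta$. So these leaves form a manifold $B$, and $y\colon B\to\OO$ is a local diffeomorphism. The space $B$ is Hausdorff by uniqueness of the lifts.

A leaf parallel to $L$ contains no exit. Indeed, in coordinates making it vertical, $n\asymp1/\delta$ is bounded below on it. By Lemma \ref{L:inj}, the local diffeomorphism $\tM\to L\times B$ is injective on almost every such leaf. Hence it is injective.

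If it is not onto, Lemma \ref{L:lines}(ii) shows that every cell misses a set $\{x=ky+e\}$. Then $|(1,0)|_G\ge\eps_0|x-ky-e|^{-1}$, which is bounded below along an exit. If it is onto, Proposition \ref{P:prod} applies, since $D$ cannot be bijective when an exit exists. Then $|(1,0)|_G\asymp1$. Both conclusions contradict Lemma \ref{L:exit}. The last assertion now follows from Lemma \ref{L:inj}.\qed
\end{paras}

\section{Proof of Theorem \ref{T:str}.}\label{S:str}
We identify $\tM$ with a dense open set $\Omega\subset\OO^2$ and put $\Lambda=\OO^2\setminus\Omega$. The group $\Gamma$ is discrete in the affine group.

Note that if $\Gamma$ fixes the origin, then $0\notin\Omega$ and the Euler field $z$ descends to $M$. So $G\asymp|z|^{-2}|dz|^2$ on the intersection of $\Omega$ with any line. By completeness, $\Omega$ is then a union of punctured lines. We distinguish four cases.

\begin{paras}
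\item \emph{$\Lambda$ is empty.} A loxodromic element with $\kap=1$ has no eigenvalue of modulus $1$, so it has a fixed point. Hence $\Gamma$ has no such element. In particular $[\Gamma,\Gamma]$ contains no loxodromic element, and the action of $\Gamma$ on $H^9$ is elementary. So $\Gamma$ is discrete in an amenable Lie group, and it is virtually solvable by the Tits alternative.

A compact complete affine manifold with solvable holonomy has parallel volume \cite{GH}. Hence $\kap\equiv1$, and there are no loxodromic elements at all. This is (a). Moreover $\Gamma$ fixes a point of $H^9$ or preserves a horosphere. So its linear part is bounded, or is block triangular with orthogonal diagonal blocks. In either case the norms grow at most linearly in the word length.

\item \emph{$\Lambda$ is non-empty and contains no affine line.} By Lemma \ref{L:lines}(i), $\inf r_1=0$. So $\Gamma$ contains a Euclidean contraction $\gamma$, whose fixed point we take as the origin. For $h\in\Gamma$ put $g_j=\gamma^jh\gamma^{-j}$. Then $\kap(g_j)$ is constant and $g_j(0)=\gamma^jh(0)\to0$.

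Suppose that the $g_j$ are unbounded. Along a subsequence one singular value tends to $0$ and the other to $\infty$. Let $L^-$ be a limit of the contracted lines, and let $L^+$ be a limit of the images of the expanded lines. Choose $a\in L^-\cap\Omega$ and $b\in L^+\cap\Omega$. There are $z_j\to a$ with $g_jz_j\to b$, contradicting properness.

So the $g_j$ form a finite set, and $h(0)=0$. By the remark above $\Lambda=\{0\}$. The compact manifold $\Omega/\langle\gamma\rangle$ covers $M$. This is (d).

\item \emph{$\Lambda$ contains affine lines, all parallel to one line $L$.} Then $L$ is invariant. The projection $B$ of $\Omega$ to $\OO^2/L$ is a proper dense open set, and the distance to its complement has character $\alpha$. If $\Omega\ne L\times B$, then by Lemma \ref{L:lines}(ii) and the density of $B$, the set $\Lambda$ contains an affine line transversal to $L$. So $\Omega=L\times B$, and Proposition \ref{P:prod} gives (b).

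\item \emph{$\Lambda$ contains two non-parallel affine lines.} For affine lines $\ell,\ell'$ parallel to $L,L'$, let $j(\ell,\ell')^8$ be the absolute Jacobian of the map $\OO^2\to\OO^2/L\oplus\OO^2/L'$. Define
$$\Phi(z)=\max_{\ell,\ell'\subset\Lambda}\Phi_{\ell,\ell'}(z),\qquad\Phi_{\ell,\ell'}(z)=\left(\frac{j(\ell,\ell')}{\dist(z,\ell)\dist(z,\ell')}\right)^3.$$
The affine lines in $\Lambda$ form a closed set, and $\Phi_{\ell,\ell'}\to0$ when one of them goes to infinity. So the maximum is attained, and $\Phi$ is positive and continuous on $\Omega$. The group is conformal on the quotients $\OO^2/L$, so $\Phi$ has character $\kap^{-3}$. Thus $\Phi\asymp s^{-3}$.

The lower semicontinuous function $\Psi/\Phi$ on $M$ attains its minimum $m\in(0,\infty)$ at some $z_0\in\Omega$. Let $\ell,\ell'$ realize $\Phi(z_0)$, and take their common point as the origin. Let $L_0$ be the line through $z_0$, and let $X$ be the component of $L_0\cap\Omega$ containing $z_0$. On $L_0$ the function $\Phi_{\ell,\ell'}$ is a multiple of $|z|^{-6}$, hence harmonic. We have $\Psi\ge m\Phi\ge m\Phi_{\ell,\ell'}$, with equality at $z_0$. By the minimum principle, equality holds on all of $X$. So $s\asymp|z|^2$ on $X$.

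Every affine line through a point $z$ meets $\ell\cup\ell'$ within distance $C|z|$ of $z$. Cells miss $\ell\cup\ell'$, so
\begin{equation}\label{r1}
r_1\le C|z|\quad\text{on }\Omega.
\end{equation}
Therefore $r_1\asymp r_2\asymp|z|$ on $X$, and $X=L_0\setminus\{0\}$ by completeness.

Take $z_j\to0$ in $X$, and write $z_j=\gamma_jp_j$ with $p_j$ in a compact subset of $\Omega$. Both singular values of $\gamma_j$ are comparable to $|z_j|$. So $\gamma_j^{-1}(0)$ is bounded, and $\gamma_j\to0$ uniformly on bounded sets. For $h\in\Gamma$, the elements $\gamma_jh\gamma_j^{-1}$ are therefore bounded, and their values at $0$ tend to $0$. By discreteness they fix $0$ for large $j$. Applying this to a finite generating set, we see that $\Gamma=\gamma_j\Gamma\gamma_j^{-1}$ fixes $0$. This is (c).

Since $\Lambda$ is now a cone, $\Phi$ is homogeneous of degree $-6$. Hence in case (c)
\begin{equation}\label{hom}
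s(tz)\asymp t^2s(z)\quad\text{uniformly in }t>0,\ z\in\Omega.
\end{equation}
Theorem \ref{T:str} is proved.\qed
\end{paras}

\section{Zero order estimate.}
From now on we take $G=G_0$. Let $(\phi,A)$ be a smooth solution of \eqref{MA}, and put $U=G+\He\phi$. Constants depend only on $M$, $G$ and $\|f\|_{C^2}$. We have $U>0$ at a minimum point of $\phi$, and hence everywhere, because $\det U>0$. Evaluating the equation at the extrema of $\phi$ gives $|\log A|\le\|f\|_{C^0}$.

\begin{proposition}\label{P:C0}
$\max\phi-\min\phi\le C$.
\end{proposition}
\pf Let $\max\phi=0$. Since $\cL_G\phi\ge-2$, the weak Harnack inequality \cite[Theorem 9.22]{GT} along a chain of charts gives $\int_M|\phi|^p\le C$ for some $p>0$.

Take a chart $\{|z|\le1\}$ of uniform size centered at a minimum point of $\phi$. Put $u=\phi+\eps|z|^2$, where $\eps>0$ is fixed so that $\eps\He|z|^2\le G/2$. Let $P$ be the set of interior points at which $u$ has a supporting affine function of slope less than $\eps/2$. The gradient maps $P$ onto the ball of radius $\eps/2$, so $\int_P\det_\RR\nabla^2u\ge1/C$.

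On $P$ we have $\nabla^2u\ge0$ and $U\ge G/2+\He u$. Hence $C\ge\det U\ge\det(G,\He u)\ge\Delta u/C$, and $\nabla^2u$ is bounded on $P$. So $P$ has volume at least $1/C$. Since $\phi\le\min\phi+\eps/2$ on $P$, the integral bound controls $\min\phi$.\qed

\section{Second order estimate.}
\begin{paras}
\item Let $M$ be as in Theorem \ref{T:main}. Put $\cL=\cL_U$ and $\tau=\tr(U^{-1}G)$. Then $\cL\phi=2-\tau$. Since $\det U\asymp\det G$, we have $\tau\asymp\tr(G^{-1}U)\ge1/C$.

\begin{lemma}\label{L:diff}
(i) $\cL(U(v,v))\ge-C\tau\,G(v,v)$ on $\Omega$ for every constant vector $v$. In particular $\cL\tr U\ge-C\tau\tr G$.

(ii) In case (c) of Theorem \ref{T:str}, $U(z,z)\le C$, where $z$ is the Euler field.
\end{lemma}
\pf (i) The differential of $\log\det U=\log\det G+f+\log A$ descends to $M$. Differentiate twice along a constant vector $e$ and use the concavity of $\log\det$ (see \cite[Section 19]{AG}). This gives $\tr(U^{-1}\partial_e^2U)\ge-C\,G(e,e)$. Hence $\cL\partial_e^2\phi\ge-C\tau G(e,e)$. Now $U(v,v)=G(v,v)+\sum\partial_e^2\phi$, where $e$ runs over an orthogonal basis of the line through $v$ with $|e|=|v|$. These vectors have the same $G$-length as $v$. Finally $|\cL(G(v,v))|\le C\tau G(v,v)$.

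(ii) The function $U(z,z)$ descends to $M$, and
$$\cL(U(z,z))=(\cL U_{kl})z^kz^l+4U^{mn}(\partial_mU_{nl})z^l+32.$$
The first term is at least $-C\tau$ by (i). We have $\adj U=(\det U)U^{-1}$, and $\adj$ is linear. So \eqref{div} gives
$$U^{mn}\partial_mU_{nl}=\partial_l\log\det U-(\det U)^{-1}U_{ln}\,\partial_m(\adj G)^{mn}.$$
Thus the second term is $O(\tau)$. For a large constant $N$ we get $\cL(U(z,z)-N\phi)\ge\tau-2N$. The maximum principle and Proposition \ref{P:C0} finish the proof.\qed

\item Fix a smooth function $\psi\ge1$ on $\Omega$ which is comparable to $1$ plus the $G$-distance from a base point, and has $|d\psi|_G+|\nabla^2\psi|_G\le C$. It can be obtained from the word length by an equivariant partition of unity.

\begin{lemma}\label{L:barrier}
There are $q>1$ and a smooth function $\Xi>0$ on $\Omega$, independent of the solution, such that

(i) $\log\tr G\le q^{-1}\log\Xi+o(\psi)$ as $\psi\to\infty$;

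(ii) $\cL\Xi\le0$ at the points where $\tau\ge C$.
\end{lemma}
\pf We go through the cases of Theorem \ref{T:str}. In case (a), $\tr G\le C\psi^2$ by the first paragraph of Section \ref{S:str}, and we take $\Xi=1$ and $q=2$. In case (b), $\tr G\asymp1+|y|^{-2}$, and we take $\Xi=1+|y|^{-6}$ and $q=3$.

In case (d), let $\gamma$ have eigenvalues of moduli $\lambda,\lambda^w$, where $w<3$ by assumption. Write $z=\gamma^jp$ with $p$ in a compact set, so that $\tr G(z)\le C\|\gamma^{-j}\|^2$. This is bounded for $j\le0$. As $j\to+\infty$ it is at most $\lambda^{-2wj+o(j)}$, while $|z|\le\lambda^{j+o(j)}$. We take $\Xi=1+|z|^{-6}$ and $q=3/w$. In these three cases $\He\Xi\le0$, which gives (ii).

Consider case (c). Let $m(z)$ be the mean of $\log s$ over the sphere of radius $|z|$ in the line through $z$. Take a smooth compactly supported probability density $\chi$ on $\RR$ and a large $T$, and put
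$$b(z)=\int\chi(t)\,m(e^{Tt}z)\,dt,\qquad\Xi=|z|^4e^{-4b},\qquad q=2.$$
The group $\Gamma$ is linear and conformal on lines, so $b-\log s$ descends to $M$. By \eqref{r1}, $\tr G\le2r_1^2s^{-2}\le C\,\Xi^{1/2}$, which gives (i). Again by \eqref{r1}, $|\nabla^2\Xi|_G\le C\,\Xi$.

On each line $L$, $b$ is a function of $\log|z|$. By \eqref{hom} its first derivative is $2+O(1/T)$ and its second is $O(1/T^2)$. So if $T$ is fixed large enough, then at $z\in L$
$$|z|^2\Delta_L\Xi=(-8+O(1/T))\,\Xi\le-\Xi.$$
The eigenvalues of $U$ with respect to $G$ are comparable to $\tau$ and $1/\tau$. Since $G(z,z)\asymp1$, Lemma \ref{L:diff}(ii) shows that the eigenline of the small eigenvalue makes a $G$-angle $O(\tau^{-1/2})$ with $L$. Therefore
$$\tau^{-1}\cL\Xi=G(z,z)^{-1}|z|^2\Delta_L\Xi+O(\tau^{-1/2})\,\Xi,$$
which is negative for large $\tau$.\qed

\item \begin{theorem}\label{T:C2}
$C^{-1}G\le U\le CG$.
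\end{theorem}
\pf Normalize $\min\phi=1$ and define $\eta>0$ by $q^{-1}+2\eta=1$. For a small $\eps>0$ consider on $\Omega$ the function
$$Q=\log\tr U-q^{-1}\log\Xi-\eps\psi-\eta\log\phi.$$
The ratio $\tr U/\tr G$ is bounded for each solution. So by Lemma \ref{L:barrier}(i), $Q\to-\infty$ as $\psi\to\infty$, and $Q$ has a maximum. At the maximum point $dQ=0$, and by convexity
$$|d\log\tr U|_U^2\le q^{-1}|d\log\Xi|_U^2+\eta^{-1}\eps^2|d\psi|_U^2+\eta|d\log\phi|_U^2.$$
If $\tau$ is large at this point, Lemmas \ref{L:diff}(i) and \ref{L:barrier}(ii) give
$$0\ge\cL Q\ge-C\tau\frac{\tr G}{\tr U}-C\eps\tau+\eta\,\frac{\tau-2}{\phi}.$$
By Proposition \ref{P:C0} we can fix $\eps$, independently of the solution, so small that this forces $\tr U\le C\tr G$. The same bound is obvious if $\tau$ is not large. By Lemma \ref{L:barrier}(i), $\max Q\le C$. Hence $\tr U\le C$ on a compact fundamental domain, and $U\le CG$ on $M$. The lower bound follows from the equation.\qed
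\end{paras}

\section{Proof of Theorem \ref{T:main}.}
\begin{paras}
\item For $U>0$, the number $2\sqrt{\det U}$ is the minimum of $\tr(H^{-1}U)$ over $H>0$ with $\det H=1$. By Theorem \ref{T:C2}, in each chart the minimizer stays in a fixed compact set $\mathcal K$. Thus $\phi$ solves
$$\min_{H\in\mathcal K}\big(\cL_H\phi+\tr(H^{-1}G)\big)=2\,(Ae^f\det G)^{1/2}.$$
This equation is concave and uniformly elliptic in the real Hessian, and Lipschitz in the point. The Evans-Krylov-Caffarelli estimate \cite[Theorems 6.6 and 8.1]{CC} and Proposition \ref{P:C0} bound $\phi-\min\phi$ in $C^{2,\theta}$ for some $\theta\in(0,1)$. Differentiating \eqref{MA} and using the Schauder estimates, we bound all higher derivatives in terms of $M$, $G$ and $f$.

\item Consider the set of $t\in[0,1]$ for which \eqref{MA}, with $f$ replaced by $tf$, has a smooth solution $(\phi_t,A_t)$. It contains $0$, and it is closed by the estimates.

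The linearization of the logarithm of the equation is $(u,a)\mapsto\cL u-a$, where $a\in\RR$ is the variation of $\log A$. The operator $\cL\colon C^{2,\theta}(M)\to C^{0,\theta}(M)$ has index zero. By the maximum principle, its kernel consists of the constants and its image does not contain $1$. So the linearization is an isomorphism from $(C^{2,\theta}(M)/\RR)\times\RR$ onto $C^{0,\theta}(M)$. By the implicit function theorem and elliptic regularity the set is open. Hence it contains $1$.

\item Let $(\phi_1,A_1)$ and $(\phi_2,A_2)$ be two solutions, with metrics $U_1$ and $U_2$. Comparing the equations at the maximum and at the minimum of $\phi_1-\phi_2$ gives $A_1=A_2$. Then, as in \cite[Section 13]{AG}, the difference satisfies the linear elliptic equation $\det(U_1+U_2,\He(\phi_1-\phi_2))=0$. By the strong maximum principle it is constant.\qed
\end{paras}

\end{document}
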